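\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}
\newcommand{\e}{\mathbf{e}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bs}{\mathbf{s}}

\begin{document}

\title{Decomposing a Probability Distribution\\ Is Strongly NP-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A random variable is decomposable if it has the law of a sum of two independent nonconstant random variables. Bausch and Cubitt proved that recognizing decomposable distributions is NP-hard, but their reduction needs probabilities with exponentially large denominators and leaves room for a pseudo-polynomial algorithm. We show that no such algorithm exists unless $\mathrm{P}=\mathrm{NP}$. The problem is NP-hard for distributions on $\{0,\ldots,n\}$ whose probabilities are multiples of $1/n$. It remains so under the promise that the input either decomposes exactly or is at inverse-polynomial total variation distance from every sum whose summands are not almost constant. The reduction stores a truth assignment in small displacements of roots of unity, and it preserves the number of solutions. We also approximate the distance to the nearest sum of two nondegenerate summands within $\varepsilon$ in time $n^{O(\log n/\varepsilon^2)}$. Accuracy $n^{-\gamma}$ is therefore NP-hard for every fixed $\gamma>0$, while accuracy $n^{-o(1)}$ is not NP-hard unless the Exponential Time Hypothesis fails.
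\end{abstract}

\section{Introduction}

Many measured quantities are totals of hidden contributions, and one would like to know from the distribution of the total whether it can arise from independent parts. This is the subject of the classical arithmetic of probability distributions~\cite{linnik}, and it has recently been revisited for aggregate count data~\cite{klich}. For a distribution on finitely many nonnegative integers, the question is whether its generating polynomial is a product of two polynomials with nonnegative real coefficients, each with at least two terms. Complete answers are known for special families, such as the uniform distributions on intervals~\cite{krasner}. In general, the polynomial has exponentially many real divisors, and the difficulty lies in choosing among them.

The computational problem was studied by Bausch and Cubitt~\cite{bausch}. They showed that splitting a finite distribution into identically distributed summands takes polynomial time, and that splitting it into arbitrary independent summands is NP-hard, also in a weak-membership formulation. Their reduction starts from a variant of Subset Sum and multiplies one quadratic $x^2+b_ix+1$ for each input number. Subset Sum has a pseudo-polynomial algorithm, so this hardness comes from the length of the numbers involved. A histogram of $n$ observations, on the other hand, has probabilities that are multiples of $1/n$. The reduction of~\cite{bausch} therefore leaves two questions unanswered.

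\textbf{Q1.} \emph{Can decomposability be decided in time polynomial in the range of the distribution and the common denominator of its probabilities?} Hardness results for neighboring problems do not settle this. Recognizing sumsets is NP-complete~\cite{kim,abboud}, but there only the support is prescribed, whereas our reduction must write down every probability without knowing the summands. The reductions for sparse polynomials in~\cite{plaisted,cao} rely on exponents written in binary. The variant in which both factors must have integer coefficients~\cite{margara,dennunzio} is a different problem, which we do not treat.

\textbf{Q2.} \emph{How accurately can one compute the distance from a given distribution to the nearest sum of two nondegenerate independent variables?} Empirical distributions rarely factor exactly, so a hardness result is more informative if it survives perturbations of the input.

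We answer Q1 in the negative, assuming $\mathrm{P}\neq\mathrm{NP}$. For Q2, we show that NP-hardness sets in exactly at inverse-polynomial accuracy, assuming the Exponential Time Hypothesis (ETH)~\cite{eth}.

Our reduction starts from the divisor $1+x+\cdots+x^{m-1}$ of $1+x+\cdots+x^{N-1}$, where $N$ is a fixed power of $m$. Each conjugate pair of its roots either stays in place or moves to an adjacent pair of $N$th roots of unity, and thereby stores one bit. The displacements are so small that the coefficients of the divisor are almost linear functions of the bits. Clauses then become linear inequalities, and we enforce these through the nonnegativity of a product. Roots of unity were used to encode Boolean formulas by Plaisted~\cite{plaisted}, who spends one root per assignment. We spend a pair of roots per variable, which keeps the degree polynomial. Our approximation algorithm applies the rounding-by-conditioning method of~\cite{barak,raghavendra,brandao}.

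Section~\ref{sec:ps} fixes the notation and states the results. Section~\ref{sec:div} describes the encoding of assignments, and Section~\ref{sec:hard} contains the reduction. The algorithm is given in Section~\ref{sec:alg}, and Section~\ref{sec:open} lists some remaining questions.

\section{Problem Statement}\label{sec:ps}

A \textbf{die of size $n$} is a random variable $X$ with values in $\{0,\ldots,n\}$, such that all its probabilities are multiples of $1/n$ and $\Pr[X=0]>0$. It is given as the list of its $n+1$ probabilities. A \textbf{decomposition} of $X$ is a pair of independent nonconstant real random variables $Y,Z$ such that $Y+Z$ has the law of $X$. Only the laws of $Y$ and $Z$ matter, and we identify $(Y,Z)$ with $(Z,Y)$ and with $(Y+c,Z-c)$ for every constant $c$.

\begin{example}
The summands of a die need not be dice. The polynomial $1+3x+3x^2+3x^3+x^4$, which describes a die of size $11$, is irreducible over the rationals. Nevertheless, it equals
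\[
\Big(1+\tfrac{3+\sqrt5}{2}\,x+x^2\Big)\Big(1+\tfrac{3-\sqrt5}{2}\,x+x^2\Big),
\]
so the die is decomposable.
\end{example}

Write $\tv$ for the total variation distance and $\pi(Y)=\max_y\Pr[Y=y]$ for the largest atom of $Y$. Adding to $X$ an independent variable that is almost always zero changes its law very little. The approximate problem is thus meaningful only if almost constant summands are excluded. For a die of size $n$, we set
\[
\Delta(X)=\min\ \tv(X,Y+Z),
\]
where the minimum is over independent $Y,Z$ with values in $\{0,\ldots,n\}$ and $\pi(Y),\pi(Z)\le\frac12$. We call such pairs \emph{admissible}.

By a \emph{formula} we mean a conjunction of distinct clauses, each of which has between one and four literals. Theorem~\ref{thm:main} is our main result, and it is proved in Section~\ref{sec:hard}.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that maps a formula $\varphi$ to a die $X$, of size $n$ polynomial in the length of $\varphi$, with the following properties.
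\begin{enumerate}
\item The number of decompositions of $X$ equals the number of satisfying assignments of $\varphi$. Every decomposition has $\pi(Y),\pi(Z)\le\frac12$.
\item If $\varphi$ is unsatisfiable, then $\tv(X,Y+Z)>n^{-21}$ for all independent real random variables $Y,Z$ with $\pi(Y),\pi(Z)\le 1-n^{-8}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:exact}
Deciding whether a die is decomposable is NP-hard, and counting its decompositions is \#P-hard. Given two independent nonconstant dice, it is NP-hard to decide whether their sum has a second decomposition.
\end{corollary}

Theorem~\ref{thm:alg} and Corollary~\ref{cor:threshold}, both proved in Section~\ref{sec:alg}, show that an inverse-polynomial gap is the most one can expect.

\begin{theorem}\label{thm:alg}
Given a die $X$ of size $n\ge2$ and $\varepsilon\in\{\frac12,\frac13,\ldots\}$, one can find an admissible pair with $\tv(X,Y+Z)\le\Delta(X)+\varepsilon$ in time $n^{O(\log n/\varepsilon^2)}$.
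\end{theorem}

\begin{corollary}\label{cor:threshold}
For every fixed $\gamma>0$, computing $\Delta(X)$ with additive error $n^{-\gamma}$ is NP-hard. Computing it with additive error $n^{-o(1)}$ is not NP-hard unless ETH fails.
\end{corollary}

\subsection{Technical Background}

For a polynomial $F$ in $x$, we denote the coefficient of $x^i$ by $F[i]$. For a polynomial in any number of variables, $F\ge0$ means that all coefficients are nonnegative, and $\|F\|$ is the sum of their absolute values. Thus $\|FF'\|\le\|F\|\,\|F'\|$. A polynomial in $x$ is \emph{palindromic} if its coefficient sequence equals its own reversal. We write
\[
J_k=1+x+\cdots+x^{k-1},\qquad \e(t)=\exp(2\pi\sqrt{-1}\,t).
\]
Division by $J_k$ amplifies errors only polynomially.

\begin{proposition}\label{prop:div}
If $\deg F<n$, then $\|F\|\le 2n\,\|J_kF\|$ for every $k\ge1$.
\end{proposition}
\begin{proof}
The polynomial $F$ consists of the terms of degree less than $n$ in $J_kF\cdot(1-x)\sum_{j=0}^{n-1}x^{jk}$.
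\end{proof}

We also use two standard facts about mutual information, measured in nats~\cite{cover}. The first is the chain rule
\[
I(Y_1,\ldots,Y_k;Z)=\sum_{j=1}^k I(Y_j;Z\mid Y_1,\ldots,Y_{j-1}).
\]
The second is Pinsker's inequality: the joint law of $(Y,Z)$ is within total variation distance $\sqrt{I(Y;Z)/2}$ of the product of its marginals.

\section{Assignments as Divisors}\label{sec:div}

Let $\varphi$ have $v$ variables. We may assume that $v$ exceeds any absolute constant, since adding a new variable together with a clause that forces it to be false does not change the number of satisfying assignments. All implied constants below are absolute. Put
\[
m=2v+1,\qquad N=m^{12},\qquad \omega=\e(1/m),\qquad C=J_N .
\]
For an assignment $\bs\in\{0,1\}^v$, let
\[
z_0=1,\qquad z_j=\omega^j\e(s_j/N),\qquad z_{m-j}=\overline{z_j}\qquad(1\le j\le v).
\]
These are $m$ distinct $N$th roots of unity. Hence
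\[
U_{\bs}=\prod_{j=1}^{m-1}(x-z_j),\qquad V_{\bs}=C/U_{\bs}
\]
are real palindromic polynomials with constant term $1$, of degrees $m-1$ and $N-m$.

To read the assignment from the coefficients, define for real $U$ of degree at most $m-1$ the linear forms
\[
\lambda_j(U)=\frac{N}{2\pi m}\,\mathrm{Im}\big((1-\omega^j)\,U(\omega^j)\big),\qquad 1\le j\le v .
\]
Call such a polynomial \emph{flat} if $U[0]=1$ and $|U[i]-1|\le 2m^{-8}$ for $1\le i<m$.

\begin{lemma}\label{lem:read}
Let $U$ be flat and $1\le j\le v$. Then $U$ has exactly one zero $\zeta_j$ with $|\zeta_j-\omega^j|\le m^{-7}$. If $\zeta_j$ lies within $N^{-2}$ of $\omega^j\e(s/N)$ for an integer $s$ with $|s|\le N/2$, then
\[
\lambda_j(U)=s+O(1/m).
\]
\end{lemma}
\begin{proof}
Write $W=(1-x)U=1-x^m+E$, so that $\deg E\le m$ and $\|E\|\le4m^{-7}$. For $x=\omega^j(1+t)$ with $|t|\le m^{-7}$, we have
\[
W(x)=-mt+O(m^{-12})+E(x),\qquad E(x)=O(m^{-7}),\qquad E(x)-E(\omega^j)=O(m^{-13}).
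\]
On the circle $|t|=m^{-7}$, the term $-mt$ dominates. By Rouch\'e's theorem, $W$ has exactly one zero $\zeta_j=\omega^j(1+t)$ in the disc. The disc does not contain $1$, so the same holds for $U$. At this zero, the estimates above give
\[
W(\omega^j)=E(\omega^j)=mt+O(m^{-12}),
\]
and therefore $\lambda_j(U)=\frac{N}{2\pi}\,\mathrm{Im}\,t+O(1/m)$.

Now suppose that $|1+t-\e(s/N)|\le N^{-2}$. Then $s/N=O(m^{-7})$, so $\mathrm{Im}\,t=2\pi s/N+O(m^{-21})$. This proves the second statement.
\end{proof}

The cofactor $V_{\bs}$ may have negative coefficients. The next lemma shows that one multiplier, independent of $\bs$, repairs this with room to spare.

\begin{lemma}\label{lem:honest}
The following hold for every $\bs\in\{0,1\}^v$.
\begin{enumerate}
\item $U_{\bs}[i]=1+O(m^{-9})$ for $0\le i<m$, and $\lambda_j(U_{\bs})=s_j+O(1/m)$ for $1\le j\le v$.
\item $|V_{\bs}[i]|\le2$ for all $i$, and $V_{\bs}[i]=O(m^{-8})$ for $1\le i<m$.
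\item $CV_{\bs}$ has degree $d=2N-m-1$, and all its $d+1$ coefficients lie in $[\frac12,2N]$.
\end{enumerate}
\end{lemma}

The proof is a partial fraction computation and is given in the Appendix.

\section{Hardness of Decomposition}\label{sec:hard}

The generating polynomial of our die has the form $GHC$, and its intended factors are $GU_{\bs}$ and $HV_{\bs}$. Both $G$ and $H$ consist of widely separated blocks, and each block imposes one requirement on a factorization.

\subsection{The Construction}

We first translate $\varphi$ into linear forms. Consider the affine functions
\begin{equation}\label{eq:affine}
s_j+\tfrac12,\qquad \tfrac32-s_j,\qquad \sum_{j\in c^+}s_j+\sum_{j\in c^-}(1-s_j)-\tfrac12 .
\end{equation}
The first two are taken for every variable $j$. The third is taken for every clause $c$, where $c^+$ and $c^-$ index its positive and negative literals. On $\mathbb{Z}^v$ these functions take values in $\mathbb{Z}+\frac12$. They are all positive exactly when $\bs$ lies in $\{0,1\}^v$ and satisfies $\varphi$.

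Let $\cL$ be the following list of integer linear forms $\ell(U)=\sum_{i=0}^{m-1}\ell_i\,U[i]$.
\begin{itemize}
\item \textbf{Flatness forms:} $U[0]\pm m^8\,(U[i]-U[0])$, for $1\le i<m$ and both signs.
\item \textbf{Formula forms:} for each function $f(\bs)=f_0+\sum_jf_js_j$ in~\eqref{eq:affine}, the form $\ell_f$ obtained from
\[
m^2\Big(f_0\,U[0]+\sum_j f_j\,\lambda_j(U)\Big)
\]
by replacing each of its $m$ coefficients with an integer at distance at most $1$.
\end{itemize}
These forms can be computed in polynomial time, and each has $\sum_i|\ell_i|=O(m^2N)$. If $U$ is flat and $\lambda_j(U)=s_j+O(1/m)$ for all $j$, then
\begin{equation}\label{eq:forms}
\ell_f(U)=m^2f(\bs)+O(m).
\end{equation}

Let $K=N^2$ and $\Gamma=K-x+Kx^{d+1}$. The blocks for the first factor are
\begin{align*}
G_0&=1,\\
G_1&=1+m(1-x)+2mx^m,\\
G^{(\ell)}&=K+\sum_{i=0}^{m-1}\ell_i\,x^{m-i}+Kx^{m+1}\qquad(\ell\in\cL).
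\end{align*}
The blocks for the second factor are
\[
H_0=4C,\qquad H_1=m+C+mx^mH_0,\qquad H_2=H_0+1,\qquad H_3=H_0+x^{N-1},\qquad H_4=\Gamma H_0 .
\]

The blocks $H_2$ and $H_3$ will confine zeros to the vicinity of the $N$th roots of unity, and $H_4$ will bound a degree. The block $G^{(\ell)}$ exposes the form $\ell$ as a single coefficient:
\begin{equation}\label{eq:window}
(G^{(\ell)}U)[m]=\ell(U)\qquad\text{whenever }\deg U\le m-1 .
\end{equation}
The pair $G_1,H_1$ creates a peak that will exclude unintended factors. Indeed, $G_1H_1C\equiv\big(m+\frac1{1-x}\big)^2 \pmod{x^m}$, so
\begin{equation}\label{eq:peak}
(G_1H_1C)[0]=(m+1)^2,\qquad (G_1H_1C)[i]=2m+i+1\le3m\quad(1\le i<m).
\end{equation}

\begin{lemma}\label{lem:pos}
For every $\bs\in\{0,1\}^v$, the polynomials $G_0U_{\bs}$, $G_1U_{\bs}$ and $H_0V_{\bs},\ldots,H_4V_{\bs}$ are nonnegative. So is $G^{(\ell)}U_{\bs}$, if $\ell$ is a flatness form or if $\ell=\ell_f$ with $f(\bs)>0$.
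\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:honest} throughout and omit the subscript $\bs$. Clearly $G_0U\ge0$. In $G_1U$, the term $m(1-x)U$ is positive in degree $0$ and is $O(m^{-8})$ in degrees $1,\ldots,m-1$, where $U$ dominates it. In degree $m$ it equals $-m$, and there $2mx^mU$ dominates it.

For the stated forms, $\ell(U)>0$, by part 1) of Lemma~\ref{lem:honest} or by~\eqref{eq:forms}. This handles the coefficient in~\eqref{eq:window}. Every other coefficient of $G^{(\ell)}U$ in degrees $0,\ldots,2m$ contains a term $K\,U[i]\ge K/2$. Its negative terms total at most $2\sum_i|\ell_i|<K/2$ in absolute value.

Let $F=H_0V$. Its coefficients in degrees $0,\ldots,d$ lie in $[2,8N]$. Both $V$ and $x^{N-1}V$ are supported in this range and have coefficients at least $-2$, so $H_2V\ge0$ and $H_3V\ge0$. In $H_1V$, the term $mV$ is positive in degree $0$. It is dominated by $CV$ in degrees $1,\ldots,m-1$ and by $mx^mF$ in higher degrees. Finally,
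\[
(H_4V)[i]=K\,F[i]-F[i-1]+K\,F[i-d-1].
\]
The middle term is nonzero only for $1\le i\le d+1$, and then one of the other two is at least $2K>8N$.
\end{proof}

We now assemble the blocks. Extend $G_0,G_1$ to a list $G_0,\ldots,G_{g-1}$ that contains two copies of each block of the first kind. Extend $H_0,\ldots,H_4$ in the same way to $H_0,\ldots,H_9$. Put $\sigma_0=\tau_0=0$, and $\sigma_a=g+a$ and $\tau_b=10+b$ for $a,b\ge1$. A sum of two nonzero $\sigma$'s then exceeds every $\sigma_a$, and the same holds for the $\tau$'s. With two new variables $y_1,y_2$, define
\[
G=\sum_{a}y_1^{\sigma_a}G_a,\qquad H=\sum_b y_2^{\tau_b}H_b,\qquad R=GHC .
\]

The integer polynomial $R$ is nonnegative whether or not $\varphi$ is satisfiable. To see this, note that each function in~\eqref{eq:affine} is positive at some $\bs\in\{0,1\}^v$. By Lemma~\ref{lem:pos}, for every $a$ there is thus an $\bs$ with $G_aU_{\bs}\ge0$. Then $G_aH_bC=(G_aU_{\bs})(H_bV_{\bs})\ge0$ for all $b$.

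Let $\Lambda$ be one more than twice the largest degree of $R$ in any variable. The die $X$ is defined by the generating polynomial
\[
R(x,x^{\Lambda},x^{\Lambda^2})\,/\,\|R\| ,
\]
and we regard it as a die of size
\[
n=\Lambda^3\,\|R\|\,\|G\|\,\|H\| .
\]
The formula has $O(v^4)$ clauses, so $n$ is polynomial in $v$ and $X$ can be computed in polynomial time. We will use that $n\ge N^3$, that $n\ge\|\Gamma\|$, and that $n\geq\|G_a\|$ for all $a$.

\subsection{Decoding an Approximate Factorization}

\begin{lemma}\label{lem:sound}
Let $P,Q\ge0$ be polynomials in $x,y_1,y_2$, each with at least two terms. Suppose that $PQ$ and $R$ have the same support, and that
\[
\|P\|\le n,\qquad \|Q\|\le n,\qquad \|PQ-R\|\le n^{-7}.
\]
Then $\varphi$ is satisfiable. If moreover $PQ=R$, then up to order and scaling, $P=GU_{\bs}$ and $Q=HV_{\bs}$ for a satisfying assignment $\bs$.
\end{lemma}

The proof occupies the rest of this subsection. The constant term of $R$ is positive, so those of $P$ and $Q$ are positive too. Since there is no cancellation, the supports of $P$ and $Q$ are contained in that of $R$. By the choice of the exponents $\sigma_a$ and $\tau_b$, each of $y_1,y_2$ occurs in only one of $P,Q$. After exchanging $P$ and $Q$ if necessary, we may assume that $y_2$ does not occur in $P$.

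Let $U(x)$ be the coefficient of $y_1^0$ in $P$, and let $Q_b(x)$ be the coefficient of $y_1^0y_2^{\tau_b}$ in $Q$. Then $UQ_b$ and $H_bC$ have the same support, and
\begin{equation}\label{eq:row}
\|UQ_b-H_bC\|\le n^{-7}.
\end{equation}
Put $r=\deg U$. The polynomial $H_0C$ has degree $2N-2$, and its first and last coefficients equal $4$. Hence $\deg Q_0=2N-2-r$, and the constant and leading coefficients of $U$ and of $Q_0$ are all at least $1/n$. Setting $V=Q_2-Q_0$, we also have
\begin{equation}\label{eq:bezout}
\|V\|\le n,\qquad \|UV-C\|\le2n^{-7}.
\end{equation}

\begin{claim}\label{cl:cancel}
Let $\deg F<n$ and $\|F\|\le n^3$. If $\|UF\|\le n^{-5}$ or $\|VF\|\le n^{-5}$, then $\|F\|\le n^{-2}$.
\end{claim}
\begin{proof}
In both cases $\|UVF\|\le n^{-4}$. By~\eqref{eq:bezout}, $\|CF\|\le3n^{-4}$, and Proposition~\ref{prop:div} gives $\|F\|\le6n^{-3}\le n^{-2}$.
\end{proof}

\begin{claim}\label{cl:roots}
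Every zero $\zeta$ of $U$ lies within $N^{-2}$ of an $N$th root of unity.
\end{claim}
\begin{proof}
If $|\zeta|\le1$, then~\eqref{eq:bezout} gives $|C(\zeta)|\le2n^{-7}$, so $|1-\zeta^N|\le4n^{-7}$.

Suppose that $|\zeta|>1$. By~\eqref{eq:row}, the polynomial $U(Q_3-Q_0)-x^{N-1}C$ has norm at most $2n^{-7}$, and its degree is at most $2N-2$. Evaluating it at $\zeta$ and dividing by $\zeta^{2N-2}$ gives $|C(1/\zeta)|\le2n^{-7}$. Hence $|1-\zeta^{-N}|\le4n^{-7}$.

In both cases $\zeta^N=1+O(n^{-7})$, so $\zeta$ is an $N$th root of unity multiplied by $1+O(n^{-7})$.
\end{proof}

\begin{claim}\label{cl:degree}
The degree $r$ is at most $m-1$.
\end{claim}
\begin{proof}
Let $F=Q_4-\Gamma Q_0$. Since $H_4=\Gamma H_0$, inequality~\eqref{eq:row} gives $\|UF\|\le(1+\|\Gamma\|)\,n^{-7}\le n^{-5}$. Claim~\ref{cl:cancel} shows that $\|F\|\le n^{-2}$. As $Q_4\ge0$, every coefficient of $\Gamma Q_0$ is at least $-n^{-2}$.

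Let $k=\deg Q_0$. If $k<d$, then $(\Gamma Q_0)[k+1]=-Q_0[k]\le-1/n$, which is impossible. Thus $2N-2-r\ge d=2N-m-1$.
\end{proof}

\begin{claim}\label{cl:split}
The variable $y_1$ occurs in $P$.
\end{claim}
\begin{proof}
Otherwise $P=U$, and $r\ge1$ because $P$ has at least two terms. The ratio $U[0]/U[r]$ is the product of the moduli of the zeros of $U$. By Claims~\ref{cl:roots} and~\ref{cl:degree}, it is at most $2$.

Let $F\ge0$ be the coefficient of $y_1^{\sigma_1}y_2^{\tau_1}$ in $Q$, so that $\|UF-G_1H_1C\|\le1$. Since $1\le r<m$, it follows from~\eqref{eq:peak} that
\[
3m+1\ \ge\ (UF)[r]\ \ge\ U[r]\,F[0]\ \ge\ \tfrac12\,(UF)[0]\ \ge\ \tfrac12\big((m+1)^2-1\big).
\]
This is false for large $m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
By Claim~\ref{cl:split}, $y_1$ does not occur in $Q$. Therefore
\[
P=\sum_ay_1^{\sigma_a}P_a(x),\qquad Q=\sum_by_2^{\tau_b}Q_b(x),
\]
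where $P_0=U$ and $\|P_aQ_b-G_aH_bC\|\le n^{-7}$ for all $a,b$. Subtracting the cases $b=2$ and $b=0$ gives $\|P_aV-G_aC\|\le2n^{-7}$. Together with~\eqref{eq:bezout}, this yields
\[
\|V(P_a-G_aU)\|\le2\,(1+\|G_a\|)\,n^{-7}\le n^{-5}.
\]
By Claim~\ref{cl:cancel}, $\|P_a-G_aU\|\le n^{-2}$. Since $P_a\ge0$, Claim~\ref{cl:degree} and~\eqref{eq:window} show that $\ell(U)\ge-n^{-2}$ for all $\ell\in\cL$.

Let $U'=U/U[0]$. As $U[0]\ge1/n$, we have $\ell(U')\ge-1$ for all $\ell\in\cL$. The flatness forms now show that $U'$ is flat. By Lemma~\ref{lem:read} and Claim~\ref{cl:roots}, there is a vector $\bs\in\mathbb{Z}^v$ such that, for each $j$, the polynomial $U'$ has a zero within $N^{-2}$ of $\omega^j\e(s_j/N)$ and $\lambda_j(U')=s_j+O(1/m)$.

By~\eqref{eq:forms}, every function $f$ in~\eqref{eq:affine} satisfies $f(\bs)\ge-O(1/m)$. Since $f(\bs)\in\mathbb{Z}+\frac12$, it is positive. Hence $\bs\in\{0,1\}^v$, and $\bs$ satisfies $\varphi$.

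If $PQ=R$, the identities $UV=C$ and $P_aV=G_aC$ are exact. Then $P=GU$, and the zeros of $U$ are $N$th roots of unity. The real polynomial $U'$ therefore vanishes at all $m-1$ zeros of $U_{\bs}$. It has degree at most $m-1$ and constant term $1$, so $U'=U_{\bs}$. It follows that $P$ and $Q$ are scalar multiples of $GU_{\bs}$ and $HV_{\bs}$.
\end{proof}

\subsection{From Polynomials to Random Variables}

Let $S$ be the support of $X$. Every element of $S$ has three digits in base $\Lambda$, each less than $\Lambda/2$, so two elements of $S$ add without carries. Reading the digits as exponents identifies measures on $S$ with polynomials in $x,y_1,y_2$. Under this identification, the convolution of two such measures corresponds to the product of their polynomials.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
1) Let $\bs$ satisfy $\varphi$. By Lemma~\ref{lem:pos}, $R=(GU_{\bs})(HV_{\bs})$ is a product of nonnegative polynomials, and normalizing them gives a decomposition of $X$. Every block was listed twice, so neither summand has an atom larger than $\frac12$. Different assignments give different decompositions, because the factor without $y_2$ determines $U_{\bs}$.

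Conversely, the summands of any decomposition have finite supports. After a shift, both supports have minimum $0$ and so lie in $S$. They define polynomials with $PQ=R$, $\|P\|=1$ and $\|Q\|=\|R\|$. By Lemma~\ref{lem:sound}, the decomposition comes from a satisfying assignment.

2) Suppose that $\tv(X,Y+Z)\le n^{-21}$ and $\pi(Y),\pi(Z)\le1-n^{-8}$. Let $A$ and $B$ be the sets of atoms of $Y$ and $Z$ with mass at least $n^{-10}$. Each point of $A+B$ has probability at least $n^{-20}$ under $Y+Z$. Hence $A+B\subseteq S$.

Since $\Pr[Y+Z\in S]\ge1-n^{-21}$, there is a real number $c$ with $\Pr[Y\in S-c]\ge1-n^{-21}$. As $|S|\le n$,
\[
\Pr[Y\notin A]\le n^{-21}+n\cdot n^{-10}\le2n^{-9}.
\]
The same bound holds for $Z$ and $B$. In particular, $|A|\ge2$ and $|B|\ge2$.

Restrict the laws of $Y$ and $Z$ to $A$ and $B$. The convolution of the restricted measures differs from the law of $X$ by at most $4n^{-9}+2n^{-21}\le5n^{-9}$ in $\ell_1$ norm. Every point of $S$ has mass at least $1/n$, so $A+B=S$. After a shift we may assume that $\min A=\min B=0$, and then $A,B\subseteq S$.

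Let $P$ be the polynomial of the first restricted measure, and let $Q$ be $\|R\|$ times the polynomial of the second. Then $PQ$ and $R$ have the same support, and $\|PQ-R\|\le5n^{-8}\le n^{-7}$. By Lemma~\ref{lem:sound}, $\varphi$ is satisfiable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
The first two statements follow from part 1) of Theorem~\ref{thm:main}, since deciding and counting the solutions of 3-SAT are NP-hard and \#P-hard, respectively~\cite{valiant}.

For the third, take a 3-SAT instance $\psi$ with variables $t_1,\ldots,t_k$, and introduce a new variable $t_0$. Add the literal $\neg t_0$ to every clause, and add the clauses $t_0\vee\neg t_j$ for $1\le j\le k$. The resulting formula is satisfied by the zero assignment. It has another satisfying assignment exactly when $\psi$ is satisfiable. Since $U_{\mathbf{0}}=J_m$, the factors $GU_{\mathbf{0}}$ and $HV_{\mathbf{0}}$ have integer coefficients. They describe two dice of size $n$ whose sum has a second decomposition exactly when $\psi$ is satisfiable.
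\end{proof}

\section{Approximate Decomposition}\label{sec:alg}

Apart from independence, all requirements on the joint law of $(Y,Z)$ are linear. Following~\cite{barak,raghavendra,brandao}, we drop independence, introduce several copies of $Y$, and recover approximate independence by conditioning on some of them.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
For $t\ge0$, let $\mathcal{K}_t$ be the set of probability distributions on $\{0,\ldots,n\}^2$ with two properties: both marginals have all atoms at most $\frac12$, and the sum of the coordinates is within total variation distance $t$ of $X$. The cone of nonnegative multiples of elements of $\mathcal{K}_t$ is described by $O(n^2)$ linear inequalities, with $O(n)$ auxiliary variables for the absolute values.

Fix an integer $k\ge2\ln(n+1)/\varepsilon^2$ with $k=O(\log n/\varepsilon^2)$. Consider the linear program whose unknown is a joint law of $(Y_1,\ldots,Y_k,Z)$ on $\{0,\ldots,n\}^{k+1}$. For every $j\le k$ and every $\mathbf{y}\in\{0,\ldots,n\}^{j-1}$, it requires the array
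\[
\Big(\Pr\big[(Y_1,\ldots,Y_{j-1})=\mathbf{y},\ Y_j=a,\ Z=b\big]\Big)_{a,b}
\]
to lie in this cone. The program has size $n^{O(k)}$. It is feasible when $t\ge\Delta(X)$: take an optimal admissible pair $(Y,Z)$, and let $Y_1,\ldots,Y_k$ be copies of $Y$ that are independent of each other and of $Z$. By trying multiples of $\varepsilon/2$ in increasing order, we find a feasible solution with $t\le\Delta(X)+\varepsilon/2$.

For this solution, the chain rule gives
\[
\sum_{j=1}^kI(Y_j;Z\mid Y_1,\ldots,Y_{j-1})\le\ln(n+1).
\]
Hence there are an index $j$ and a value $\mathbf{y}$ of positive probability for which the conditional law $\nu$ of $(Y_j,Z)$ has mutual information at most $\varepsilon^2/2$. By Pinsker's inequality, $\nu$ is within $\varepsilon/2$ of the product of its marginals. Since $\nu\in\mathcal{K}_t$, these marginals form an admissible pair whose sum is within $t+\varepsilon/2\le\Delta(X)+\varepsilon$ of $X$.

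The algorithm examines all $n^{O(k)}$ choices of $(j,\mathbf{y})$ and returns the best pair of marginals.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Let $X$ be the die of size $n_0$ produced by Theorem~\ref{thm:main}. It is also a die of size $n=n_0^c$, where $c=\lceil22/\gamma\rceil$. If the formula is satisfiable, then $\Delta(X)=0$. Otherwise $\Delta(X)>n_0^{-21}>2n^{-\gamma}$, because part 2) of the theorem places no restriction on the range of the summands. This proves the first statement.

For error $n^{-o(1)}$, Theorem~\ref{thm:alg} runs in time $2^{n^{o(1)}}$. A polynomial-time reduction from 3-SAT would therefore solve instances with $v$ variables in time $2^{v^{o(1)}}$, contradicting ETH.
\end{proof}

\section{Open Problems}\label{sec:open}

We close with three questions that our methods do not resolve.
\begin{itemize}
\item For constant $\varepsilon$, Theorem~\ref{thm:alg} gives quasi-polynomial time. We have neither a polynomial-time algorithm nor a matching lower bound in this regime.
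\item Our reduction increases the instance size by a large power, which we have not tried to optimize. Under ETH, it excludes running time $2^{n^{c}}$ only for a small constant $c>0$. A generating polynomial of degree at most $n$ has at most $2^n$ monic real divisors, and it would be interesting to know whether time $2^{o(n)}$ suffices for exact decomposition.
\item The nonzero probabilities of our dice differ by polynomial factors, and their supports have long gaps. We do not know whether decomposability remains NP-hard when the nonzero probabilities are within a constant factor of each other, or when the distribution is unimodal.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{linnik} Yu.~V. Linnik and I.~V. Ostrovskii, \emph{Decomposition of Random Variables and Vectors}. American Mathematical Society, 1977.
\bibitem{klich} I.~Klich, ``On factorizing aggregate counting distributions into independent latent processes,'' arXiv:2607.14409, 2026.
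\bibitem{krasner} M.~Krasner and B.~Ranulac, ``Sur une propri\'et\'e des polyn\^omes de la division du cercle,'' \emph{C. R. Acad. Sci. Paris}, vol.~204, 1937.
\bibitem{bausch} J.~Bausch and T.~Cubitt, ``The complexity of divisibility,'' \emph{Linear Algebra Appl.}, vol.~504, 2016; arXiv:1411.7380.
\bibitem{kim} K.~H. Kim and F.~W. Roush, ``Factorization of polynomials in one variable over the tropical semiring,'' arXiv:math/0501167, 2005.
\bibitem{abboud} A.~Abboud, N.~Fischer, R.~Safier, and N.~Wallheimer, ``Recognizing sumsets is NP-complete,'' arXiv:2410.18661, 2024.
\bibitem{plaisted} D.~A. Plaisted, ``New NP-hard and NP-complete polynomial and integer divisibility problems,'' \emph{Theoret. Comput. Sci.}, vol.~31, 1984.
\bibitem{cao} Y.~Cao, X.-S. Gao, Q.-L. Huang, and J.~Nie, ``Irreducibility testing of sparse polynomials over integers is NP-hard and probabilistic polynomial time,'' arXiv:2610.37179, 2026.
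\bibitem{margara} L.~Margara, ``A heuristic technique for decomposing multisets of non-negative integers according to the Minkowski sum,'' \emph{Discrete Math. Theor. Comput. Sci.}, vol.~24, no.~2, 2022.
\bibitem{dennunzio} A.~Dennunzio, E.~Formenti, and L.~Margara, ``Hard to detect factors of univariate integer polynomials,'' arXiv:2210.07030, 2022.
\bibitem{eth} R.~Impagliazzo and R.~Paturi, ``On the complexity of $k$-SAT,'' \emph{J. Comput. System Sci.}, vol.~62, 2001.
\bibitem{barak} B.~Barak, P.~Raghavendra, and D.~Steurer, ``Rounding semidefinite programming hierarchies via global correlation,'' in \emph{Proc. FOCS}, 2011.
\bibitem{raghavendra} P.~Raghavendra and N.~Tan, ``Approximating CSPs with global cardinality constraints using SDP hierarchies,'' in \emph{Proc. SODA}, 2012.
\bibitem{brandao} F.~G. S.~L. Brand\~ao and A.~W. Harrow, ``Quantum de Finetti theorems under local measurements with applications,'' in \emph{Proc. STOC}, 2013.
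\bibitem{cover} T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd~ed. Wiley, 2006.
\bibitem{valiant} L.~G. Valiant, ``The complexity of enumeration and reliability problems,'' \emph{SIAM J. Comput.}, vol.~8, 1979.
\end{thebibliography}

\appendix[Proof of Lemma~\ref{lem:honest}]

1) On the circle $|x|=1-1/m$ we have $|x-\omega^j|\ge1/m$, while $|z_j-\omega^j|\le2\pi/N$. Hence
\[
\frac{U_{\bs}(x)}{J_m(x)}=\prod_{j=1}^{m-1}\Big(1+\frac{\omega^j-z_j}{x-\omega^j}\Big)=1+O(m^2/N).
\]
Since $|J_m(x)|\le m$, the difference $U_{\bs}-J_m$ is $O(m^{-9})$ on this circle. Cauchy's estimate and the bound $(1-1/m)^{-(m-1)}\le3$ give $U_{\bs}[i]=1+O(m^{-9})$. In particular, $U_{\bs}$ is flat, and Lemma~\ref{lem:read} applies with $\zeta_j=z_j$.

2) Let $W=(1-x)U_{\bs}$. By part 1), $W=1-x^m+E$ with $\deg E\le m$ and $\|E\|=O(m^{-8})$. The zeros $z_0,\ldots,z_{m-1}$ of $W$ are simple, so
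\[
\frac1W=\sum_{j=0}^{m-1}\frac{c_j}{1-x/z_j},\qquad c_j=\frac{-1}{z_jW'(z_j)}=\frac{1+O(m^{-8})}{m}.
\]
The last estimate uses $z_j^m=1+O(m/N)$. The Taylor coefficients $a_i=\sum_jc_jz_j^{-i}$ of $1/W$ therefore satisfy $|a_i|\le2$. Comparing them with $\frac1m\sum_j\omega^{-ij}$ gives
\begin{equation}\label{eq:ai}
a_i=\mathbf{1}_{\{m\mid i\}}+O(m^{-8}+i/N).
\end{equation}
Since $V_{\bs}=(1-x^N)/W$ has degree less than $N$, its coefficients are $V_{\bs}[i]=a_i$ for $i<N$. This proves part 2).

3) For $i<N$, the coefficient $(CV_{\bs})[i]$ equals $b_i=a_0+\cdots+a_i$, which is at most $2N$. If $i<m^3$, then~\eqref{eq:ai} gives
\[
b_i=\lfloor i/m\rfloor+1+O(m^{-5})\ge\tfrac12 .
\]
If $m^3\le i<N$, we sum the geometric series and use $|1-z_j|\ge1/m$ for $j\ne0$ to obtain
\[
b_i=c_0\,(i+1)+\sum_{j=1}^{m-1}c_j\,\frac{1-z_j^{-(i+1)}}{1-z_j^{-1}}\ \ge\ \frac{m^2}{2}-O(m)\ \ge\ \tfrac12 .
\]
Finally, $CV_{\bs}$ is palindromic of degree $(N-1)+(N-m)=d<2N$. Each of its coefficients therefore equals one of the first $N$. \hfill$\square$

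\end{document}
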